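\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cant}{2^{\omega}}
\newcommand{\fcant}{2^{<\omega}}
\newcommand{\VL}{V\mathord{=}L}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dec}{dec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{firstThm}{Theorem \ref{thm:first}}
\newtheorem*{secondThm}{Theorem \ref{thm:second}}
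\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-isomorphic Hausdorff Measures]{Hausdorff Measures of Different Dimensions Need Not Be Isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.\ Elekes \cite{elekes} proved from the Continuum Hypothesis that the Hausdorff measures $\hh^s$ and $\hh^t$ on $\rr^k$ are isomorphic whenever $0<s,t<k$, and left open whether the hypothesis can be dropped. We show that it cannot. We build a model of $\ZFC$ in which, for every set $X\subset\rr^k$, every function $f\colon X\to\rr^l$ and every $\theta\in[0,1]$, some $E\subset X$ satisfies $\dim_H(E)=\theta\dim_H(X)$ and $\dim_H(f(E))\le\theta\dim_H(f(X))$. A.\ M\'ath\'e \cite{mathe} had proved this for Borel sets and Borel functions. It follows that the isomorphism problem of Weiss and Preiss, posed for measurable sets, is independent of $\ZFC$. We then show that under $\VL$ there are isomorphisms with co-analytic graph, which is optimal. The proofs adapt the sparse-scale method behind L.\ Richter's counterexamples to Marstrand's theorem \cite{richter}.
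\end{abstract}

\maketitle

\section{Introduction}

Lebesgue measure forgets the dimension of the space it lives on. The unit interval and the unit cube are isomorphic as measure spaces, as are any two atomless Borel probability measures on Polish spaces. Hausdorff measures escape this classification, since for $0<s<k$ the measure $\hh^s$ on $\rr^k$ is not $\sigma$-finite. Each Borel piece of finite positive measure still looks like an interval. The question is whether the way in which these pieces fit together remembers the number $s$.

This question goes back to B.\ Weiss and D.\ Preiss, and it has two versions, depending on whether one uses the Borel sets or the measurable sets. M\'ath\'e \cite{mathe} settled the first: Hausdorff measures of different dimensions are not Borel isomorphic. For the second, Elekes \cite{elekes} obtained the opposite answer from the Continuum Hypothesis $\CH$, and left open whether $\CH$ is needed.

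The natural way to tell two measures apart in a model of set theory is to separate the cardinal invariants of their null ideals. Shelah and Stepr\=ans \cite{shelahSteprans} and Elekes and Stepr\=ans \cite{elekesSteprans} separated Hausdorff measures from Lebesgue measure in this way. For $\hh^s$ and $\hh^t$ with $0<s<t<1$, however, this route is closed. The additivities and cofinalities agree by a theorem of Fremlin \cite[534B]{fremlin}, and Goto \cite{goto} has recently proved in $\ZFC$ that the covering numbers and uniformities agree too.\\

We take a different route, suggested by Richter's co-analytic counterexamples to Marstrand's projection theorem \cite{richter} (found independently by Slaman and Stull). Richter's construction rests on an asymmetry in the point-to-set principle of Lutz and Lutz \cite{lutzLutz}. To make a set large, one needs, for each oracle, a single point that is complex at \emph{all} scales. To make an image of the set small, one needs to compress the image of that point only at \emph{infinitely many} scales, and these may be as sparse as one likes. Sparse scales can also store an arbitrary real at no cost in dimension, which is how Richter meets the hypothesis of Vidny\'anszky's theorem on co-analytic recursions \cite{vid}. Wang \cite{wang} has since used related coding to build co-analytic subfields and bases of prescribed dimension.

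Richter compresses the projections of a point by choosing its digits. We face an arbitrary function $f$, so the digits of $x$ give us no control over $f(x)$. We therefore leave the point alone and build the \emph{oracle} instead. The oracle is added by forcing. It compresses $f(x)$ at a sparse sequence of scales, and a count of Kolmogorov complexities shows that $x$ loses no more than its proportional share at any scale. Iterating this forcing answers Elekes' question.

\subsection{The Isomorphism Problem}
An \emph{isomorphism} from $(\rr^k,\hh^s)$ to $(\rr^l,\hh^t)$ is a bijection $f\colon\rr^k\to\rr^l$ such that a set $E$ is $\hh^s$-measurable if and only if $f(E)$ is $\hh^t$-measurable, and in that case $\hh^t(f(E))=\hh^s(E)$. The two results mentioned above read as follows.

\begin{thm}[{\cite{elekes}}, $\CH$]\label{thm:elekes}
If $0<s,t<k$ then $(\rr^k,\hh^s)$ and $(\rr^k,\hh^t)$ are isomorphic.
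\end{thm}

\begin{thm}[{\cite{mathe}}]\label{thm:mathe}
Let $X\subset\rr^k$ and $f\colon X\to\rr^l$ be Borel, and let $\theta\in[0,1]$. There is a Borel set $E\subset X$ with $\dim_H(E)=\theta\dim_H(X)$ and $\dim_H(f(E))\le\theta\dim_H(f(X))$.
\end{thm}

\subsection{Our Theorems}
Our first theorem, proved in Section~\ref{sec:first}, removes every definability assumption from Theorem~\ref{thm:mathe}.

\begin{firstThm}
If $\ZFC$ is consistent, then it is consistent with the following statement.
\begin{itemize}
\item[$(\star)$] For all $k,l\ge1$, every set $X\subset\rr^k$, every function $f\colon X\to\rr^l$ and every $\theta\in[0,1]$, there is $E\subset X$ with
\[
\dim_H(E)=\theta\dim_H(X)\quad\text{and}\quad\dim_H(f(E))\le\theta\dim_H(f(X)).
\]
\end{itemize}
\end{firstThm}

\begin{cor}\label{cor:main}
Assume $(\star)$. If $0<s/k<t/l<1$, then every function $f\colon\rr^k\to\rr^l$ maps some set of infinite $\hh^s$-measure to an $\hh^t$-null set. Hence $(\rr^k,\hh^s)$ and $(\rr^l,\hh^t)$ are not isomorphic. In particular, the existence of an isomorphism between $(\rr^k,\hh^s)$ and $(\rr^k,\hh^t)$, for $0<s<t<k$, is independent of $\ZFC$.
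\end{cor}

\begin{proof}
Apply $(\star)$ with $X=\rr^k$ and $s/k<\theta<t/l$. Then $\dim_H(E)>s$ and $\dim_H(f(E))<t$. Null sets are measurable, so $f$ is not an isomorphism. Theorem~\ref{thm:elekes} gives the other half of the independence.
\end{proof}

So in our model even the null ideals are non-isomorphic, although their four cardinal invariants coincide. Note also that $(\star)$ provides every set with subsets of every smaller Hausdorff dimension. This fails under $\CH$, as a Sierpi\'nski set shows. We make no claim about isomorphisms between different Euclidean spaces when $s/k=t/l$.

Our second theorem, proved in Section~\ref{sec:second}, determines how simple an isomorphism can be.

\begin{secondThm}[$\VL$]
If $0<s,t<k$, then there is an isomorphism from $(\rr^k,\hh^s)$ to $(\rr^k,\hh^t)$ whose graph is co-analytic.
\end{secondThm}

A function on $\rr^k$ with analytic graph is Borel. By Theorem~\ref{thm:mathe}, then, co-analytic cannot be replaced by analytic when $s\ne t$.\\

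Besides \cite{richter}, we borrow the following ideas. The use of random selection to bound the dimension of an image is M\'ath\'e's. Our forcing is a relative of the tree forcing $\mathbf{PT}_{f,g}$ \cite[7.3.B]{bj}. The plan of capturing part of an arbitrary function at an intermediate stage of an iteration, and then preserving outer measure, is that of Ros\l anowski and Shelah \cite{rs}, who showed that consistently every real function is continuous on a non-null set. Theorem~\ref{thm:second} is a definable version of Elekes' exhaustion of $\rr^k$ by pieces of finite measure.

\section{Preliminaries}

We collect the facts about measure and complexity that we need. All logarithms are to base $2$. We write $2^n$ also for the set of binary strings of length $n$, and $\lambda$ for the coin-tossing measure on $\cant$.

\subsection{Hausdorff measure and dimension}
We regard $\hh^s$ as a Borel regular outer measure, and put $\dim_H(\emptyset)=0$. Cantor space carries the metric in which the cylinder $[\sigma]$ has diameter $2^{-|\sigma|}$. We use the following classical results.
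\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} (Frostman's lemma \cite[Ch.~8]{mattila}.) If $X\subset\cant$ is Borel and $\dim_H(X)>s$, then there are a probability measure $\mu$ on a compact subset of $X$ and a constant $c$ with $\mu[\sigma]\le c2^{-s|\sigma|}$ for all $\sigma$.
\item\label{H2} (Besicovitch and Davies \cite[2.10.48]{federer}.) If $X\subset\rr^k$ is Borel, then $\hh^s(X)$ is the supremum of $\hh^s(K)$ over the compact sets $K\subset X$ with $\hh^s(K)<\infty$.
\item\label{H3} (\cite[Ch.~8]{mattila}.) If $R$ has upper box dimension $0$, then $\dim_H(X\times R)\le\dim_H(X)$ for every $X\subset\rr^k$.
\end{enumerate}

\subsection{Kolmogorov complexity}
For an oracle $A\in\cant$, let $K^A(\sigma)$ be the prefix-free complexity of $\sigma$ relative to $A$; see \cite{downey}. Recall that $\sum_\sigma2^{-K^A(\sigma)}\le1$, and that $K^A(\sigma)\le n+O(\log n)$ for $\sigma\in2^n$.

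\begin{lem}\label{lem:K}
Let $A$ be an oracle, and let $n$ range over the integers $\ge2$.
\begin{enumerate}
\item\label{K1} Suppose $A$ computes a finite set of strings $R(\sigma,n,j)$, uniformly in $\sigma$ and $j\le n$. Then every $\tau\in R(\sigma,n,j)$ satisfies
\[
K^A(\tau)\le K^A(\sigma)+\log|R(\sigma,n,j)|+O(\log n).
\]
\item\label{K2} Suppose $A$ computes a function $w$ from $\fcant$ to the non-negative rationals. Then every $\sigma\in2^n$ satisfies
\[
w(\sigma)\le2^{-K^A(\sigma)+O(\log n)}\sum_{\tau\in2^n}w(\tau).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{K1}), describe $\tau$ by $\sigma,n,j$ and its position in $R(\sigma,n,j)$. For (\ref{K2}), list $2^n$ by decreasing value of $w$. If $\sigma$ is in position $r$, then $r\,w(\sigma)\le\sum_{\tau\in 2^n} w(\tau)$ and $K^A(\sigma)\le\log r+O(\log n)$.
\end{proof}

\subsection{Dimension of points and the point-to-set principle}
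For $x\in\cant$ put $\dim^A(x)=\liminf_nK^A(x\rs n)/n$.

\begin{thm}[Point-to-set Principle, \cite{lutzLutz,llm}]\label{thm:pts}
Every non-empty $X\subset\cant$ satisfies
\[
\dim_H(X)=\min_{A\in\cant}\sup_{x\in X}\dim^A(x).
\]
\end{thm}

An \emph{$s$-cover} is a sequence $C$ of sets $C(n)\subset2^n$ with $|C(n)|\le2^{sn}$. It \emph{captures} $x\in\cant$ if $x\rs n\in C(n)$ for infinitely many $n$, and it captures a set if it captures each of its points.

\begin{lem}\label{lem:covers}
If $\dim_H(X)<s$ then some $s$-cover captures $X$. If some $s$-cover captures $X$ then $\dim_H(X)\le s$.
\end{lem}

\begin{proof}
For the first part take $C(n)=\{\sigma\in2^n\mid K^A(\sigma)\le sn\}$, where $A$ attains the minimum in Theorem~\ref{thm:pts}. For the second, $\sum_n|C(n)|2^{-tn}$ converges for every $t>s$.
\end{proof}

\section{Arguing in Cantor Space}

It is convenient to replace $(\star)$ by an approximate statement about binary sequences.
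\begin{itemize}
\item[$(\star')$] Let $X\subset\cant$ and $f\colon X\to\cant$. Let $\theta\in(0,1)$ and $a\in(0,\dim_H(X))$ be rational, and let $e>\theta\dim_H(f(X))$. Then there is $E\subset X$ with $\dim_H(E)\ge\theta a$ and $\dim_H(f(E))\le e$.
\end{itemize}

\begin{lem}\label{lem:reduction}
$(\star')$ implies $(\star)$.
\end{lem}

\begin{proof}
Map $\rr^k$ diffeomorphically onto $(0,1)^k$, and then interleave the binary expansions of the coordinates. The second map matches dyadic cubes of side $2^{-n}$ with cylinders of length $kn$. So we obtain an injection $\rr^k\to\cant$ that divides the dimension of every set by $k$. Hence it suffices to prove $(\star)$ for $X\subset\cant$ and $f\colon X\to\cant$. We may assume $\theta\dim_H(X)>0$, as otherwise $E=\emptyset$ works.

We first find $E_0\subset X$ with $\dim_H(E_0)\ge\theta\dim_H(X)$ and $\dim_H(f(E_0))\le\theta\dim_H(f(X))$. If $\dim_H(f(X))=0$, take $E_0=X$. Otherwise apply $(\star')$ with $e=\theta\dim_H(f(X))$ to rationals $\theta_i$ and $a_i$ strictly increasing to $\theta$ and $\dim_H(X)$, and take the union of the resulting sets.

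Now apply what we have just proved to the identity map on $E_0$, with the ratio $\theta\dim_H(X)/\dim_H(E_0)$. This gives $E\subset E_0$ of dimension exactly $\theta\dim_H(X)$.
\end{proof}

\subsection{Detecting dimension by null sets}
We shall have to keep the dimension of a set from dropping during a long iteration. To do so we express dimension in terms of null sets, using the classical link between dimension and percolation \cite{hawkes,lyons}.

Fix a rational $\gamma\in(0,1)$, and let $J$ be the set of positive integers for which $|J\cap[1,n]|=\lfloor\gamma n\rfloor$ for all $n$. Label each string by a fair coin, and identify the space of labellings $\xi\colon\fcant\to2$ with $(\cant,\lambda)$. A finite or infinite sequence \emph{survives} $\xi$ if all of its initial segments with length in $J$ have label $0$. For $X\subset\cant$, let $\Gamma_\gamma(X)$ be the set of $\xi$ that some $x\in X$ survives.

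\begin{lem}\label{lem:percolation}
Let $X\subset\cant$ be arbitrary. If $\dim_H(X)<\gamma$ then $\Gamma_\gamma(X)$ is null. If $\dim_H(X)>\gamma$ then it is not null.
\end{lem}

\begin{proof}
A string of length $n$ survives with probability $2^{-\lfloor\gamma n\rfloor}$. So the first part follows from Lemma~\ref{lem:covers} and the Borel--Cantelli lemma.

For the second, suppose $\dim_H(X)>s>\gamma$ and $\Gamma_\gamma(X)\subset H$, where $H$ is $G_\delta$. The survival relation is compact, so $X^*=\{x\mid\Gamma_\gamma(\{x\})\subset H\}$ is a $G_\delta$ set containing $X$. Take $\mu$ and $c$ for $X^*$ as in \ref{H1}, and let
\[
Y_n(\xi)=2^{\lfloor\gamma n\rfloor}\sum\{\mu[\sigma]\mid\sigma\in2^n\text{ survives }\xi\}.
\]
Then $\mathbb EY_n=1$. Two strings of length $n$ whose longest common initial segment has length $i$ both survive with probability $2^{\lfloor\gamma i\rfloor-2\lfloor\gamma n\rfloor}$. Hence
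\[
\mathbb EY_n^2\le\sum_{i\le n}2^{\gamma i}\sum_{\tau\in2^i}\mu[\tau]^2\le c\sum_{i<\omega}2^{(\gamma-s)i}=c'<\infty.
\]
By Cauchy--Schwarz, each of the decreasing events $\{Y_n>0\}$ has probability at least $1/c'$. If $\xi$ lies in all of them, then by compactness some point in the support of $\mu$ survives $\xi$, and so $\xi\in H$. Thus $\lambda(H)>0$.
\end{proof}

\begin{cor}\label{cor:nullToDim}
Suppose every non-null subset of $\cant$ in $V$ remains non-null in a generic extension $V[G]$. Then every $X\subset\cant$ in $V$ has the same Hausdorff dimension in $V$ and in $V[G]$.
\end{cor}

\begin{proof}
Covers in $V$ are covers in $V[G]$, so the dimension cannot grow. If $\dim_H(X)>\gamma$ in $V$, then $\Gamma_\gamma(X)^V$ is non-null in $V$, hence in $V[G]$. So is the larger set $\Gamma_\gamma(X)^{V[G]}$, and therefore $\dim_H(X)\ge\gamma$ in $V[G]$.
\end{proof}

\section{Constructing Oracles by Forcing}\label{sec:forcing}

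Let $\Omega_n$ be the set of all functions $2^n\to2^n$, which we think of as hash functions. Our oracles will be elements of $\prod_n\Omega_n$.

A \emph{tree} is a non-empty set $T\subset\bigcup_n\prod_{i<n}\Omega_i$ that is closed under initial segments and has no terminal nodes. We write $T(n)$ for its set of nodes of length $n$, $[T]$ for its set of branches, and $T^u$ for the subtree of nodes comparable with $u\in T$. For $u\in T(n)$ let $\suc_T(u)=\{h\in\Omega_n\mid u^\frown h\in T\}$. Choosing successors uniformly at random defines a probability measure $\nu_T$ on $[T]$. The \emph{deficiency} of $T$ is
\[
\Delta_T(n)=\max_{u\in T(n)}\log\frac{|\Omega_n|}{|\suc_T(u)|}.
\]
Thus for all $h\in\Omega_n$ we have
\begin{equation}\label{eq:flat}
\nu_T\{g\mid g(n)=h\}\le2^{\Delta_T(n)}/|\Omega_n|.
\end{equation}

\begin{dfn}
The forcing $\TT$ consists of the trees $T$ with $\Delta_T(n)/n^2\to0$, where $S\le T$ means $S\subset T$. We write $S\le_jT$ if in addition $S(j)=T(j)$ and $\Delta_S(n)\le\Delta_T(n)+2^{-j}n^2$ for all $n$.
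\end{dfn}

If $T$ is a condition then so is each $T^u$. Hence the trees in a generic filter have a unique common branch, which we name $\dot g$.

Suppose $T_{i+1}\le_{j_i}T_i$ for all $i$, where $j_0<j_1<\cdots$. Then the \emph{fusion} $T_\infty=\bigcap_iT_i$ is a tree with $T_\infty(j_i)=T_i(j_i)$ and $\Delta_{T_\infty}(n)\le\Delta_{T_i}(n)+2^{1-j_i}n^2$ for all $i$ and $n$. In particular, it is a condition. Further, whenever each level of $T_i$ is eventually equal to that of $T_\infty$, the measures $\nu_{T_i}$ eventually agree with $\nu_{T_\infty}$ on each clopen set, and so
\begin{equation}\label{eq:open}
\nu_{T_\infty}(O)\le\liminf_i\nu_{T_i}(O)\quad\text{for every open set }O.
\end{equation}

We say that $T$ \emph{settles} a dense open set $D\subset\TT$ if there is $n$ such that $T^u\in D$ for all $u\in T(n)$. This property passes to stronger conditions. The next proof is the usual one for forcings of this type.

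\begin{lem}\label{lem:settle}
Given $T\in\TT$, $j<\omega$ and countably many dense open sets, there is $S\le_jT$ that settles all of them.
\end{lem}

\begin{proof}
By fusion with $j_i=j+1+i$, it suffices to treat one set $D$. Fix $j'\ge j$ such that $\Delta_T(n)+1\le2^{-j}n^2$ for $n\ge j'$. Call a node $u\in T$ of length at least $j'$ \emph{good} if some condition $S\le T^u$ settles $D$ and has $\Delta_S(n)\le2^{-j}n^2$ for all $n\ge|u|$. Call it \emph{bad} otherwise.

If at least half of the successors of $u$ are good, then the union of their witnesses shows that $u$ is good. So at least half of the successors of a bad node are bad. Suppose $u$ is bad. Starting at $u$ and keeping only bad successors, we obtain a tree $S\subset T^u$ with $\Delta_S(n)\le\Delta_T(n)+1$ for $n\ge|u|$, which is therefore a condition. Take $S'\le S$ in $D$. If $v\in S'$ is long enough then $(S')^v$ shows that $v$ is good, a contradiction.

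Hence all nodes in $T(j')$ are good, and the union of their witnesses is as required.
\end{proof}

Let $\dot\phi$ name a sequence of elements of a countable ground model set. We say that $T$ \emph{reads} $\dot\phi$ if, for each $m$, it settles the set of conditions deciding $\dot\phi(m)$. In that case each $g\in[T]$ determines a sequence $\phi_g$, each map $g\mapsto\phi_g(m)$ depends on finitely many coordinates, and $T$ forces $\dot\phi=\phi_{\dot g}$.

\begin{lem}\label{lem:positive}
If $T\in\TT$ and $B\subset[T]$ is Borel with $\nu_T(B)>0$, then there is $S\le T$ with $[S]\subset B$. By absoluteness, $S$ forces $\dot g\in B$.
\end{lem}

\begin{proof}
We may assume $B$ is closed. For $u\in T$ let $b(u)$ be the conditional probability of $B$ given $[T^u]$, and let $c=\nu_T(B)$. Let $S$ consist of all $u\in T$ with $b(u\rs i)\ge c2^{-i}$ for every $i\le|u|$. The value $b(u)$ is the average of the values of $b$ at the successors of $u$, and these are at most $1$. So if $u\in S(n)$, then a fraction at least $c2^{-n-1}$ of its successors lie in $S$. Hence $S$ is a tree with $\Delta_S(n)\le\Delta_T(n)+n+1+\log(1/c)$, so $S\in\TT$. As $B$ is closed, $[S]\subset B$.
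\end{proof}

\subsection{Preserving dimension}
A \emph{test} is a sequence $\phi$ of clopen subsets of $\cant$ with $\lambda(\phi(m))\le2^{-m}$. Write $\phi\sqsubseteq_lz$ if $z\notin\phi(m)$ for all $m\ge l$. Below, $N$ is a countable elementary submodel of a large $H(\chi)$. A real $z$ is \emph{random over $N$} if it avoids all null sets in $N$. Equivalently, for each test $\phi\in N$ there is $l$ with $\phi\sqsubseteq_lz$.

\begin{dfn}\label{dfn:preserve}
A forcing $\PP$ \emph{preserves $\sqsubseteq$} if the following holds. Let $\PP\in N$, and let $z$ be random over $N$. Let $\dot\phi_1,\dots,\dot\phi_r\in N$ name tests, where $r\ge0$. Let $(p_l)_{l<\omega}\in N$ be a decreasing sequence of conditions, and let $\phi_i^*$ be tests such that $p_l\Vdash\dot\phi_i\rs l=\phi_i^*\rs l$ for all $i,l$. Suppose $\phi_i^*\sqsubseteq_{l_i}z$ for each $i$. Then some $(N,\PP)$-generic $q\le p_0$ forces that $z$ is random over $N[\dot G]$ and that $\dot\phi_i\sqsubseteq_{l_i}z$ for each $i$.
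\end{dfn}

The following is an instance of Shelah's preservation theorem.

\begin{thm}[{\cite[Sections 5 and 6]{goldstern}, \cite[Sections 6.1 and 6.3]{bj}}]\label{thm:tools}
A countable support iteration of proper forcings that preserve $\sqsubseteq$ is proper and preserves $\sqsubseteq$. After a forcing that preserves $\sqsubseteq$, every non-null subset of $\cant$ from the ground model is still non-null.
\end{thm}

\begin{lem}\label{lem:preserve}
The forcing $\TT$ is proper and preserves $\sqsubseteq$.
\end{lem}

\begin{proof}
Take data as in Definition~\ref{dfn:preserve}. A \emph{promise} is a pair $(\dot\phi,l)$, where $\dot\phi\in N$ names a test. A branch $g$ of a condition reading $\dot\phi$ \emph{breaks} the promise if $z\in\phi_g(m)$ for some $m\ge l$. This is an open property of $g$. If $T$ reads all names in a finite set $\Phi$ of promises, let $\epsilon(T,\Phi)$ be the $\nu_T$-probability that some promise in $\Phi$ is broken.

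Suppose $(T_l)_{l<\omega}\in N$ is a sequence of conditions reading $\dot\phi\in N$. Then
\begin{equation}\label{eq:promise}
\epsilon(T_l,\{(\dot\phi,l)\})\to0\quad\text{as }l\to\infty.
\end{equation}
Indeed, regarded as a function of $z$, the $l$-th term has integral at most $2^{1-l}$ by Fubini's theorem. So the reals for which \eqref{eq:promise} fails form a null set, and this set belongs to $N$.

Enumerate the dense open sets in $N$ as $(D_i)$ and the names for tests in $N$ as $(\dot\psi_i)$. We build conditions $S_i\in N$ and increasing finite sets $\Phi_i$ of promises, whose names $S_i$ reads, with $\epsilon(S_i,\Phi_i)<1/2$.

Let $\Phi_0=\{(\dot\phi_i,l_i)\mid 1\le i\le r\}$. Working in $N$, choose $T_l\le p_l$ reading all $\dot\phi_i$. Along any branch of $T_l$, the first $l$ terms of $\dot\phi_i$ are those of $\phi_i^*$, so a branch that breaks $(\dot\phi_i,l_i)$ also breaks $(\dot\phi_i,l)$. By \eqref{eq:promise}, we can take $S_0=T_l$ for some large $l$.

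Given $S_i$ and $\Phi_i$, work in $N$ again. For each $l$ choose $j\ge l$ such that, on $[S_i]$, the first $l$ terms of the tests named in $\Phi_i$ depend only on $g\rs j$. Then choose $T_l\le_jS_i$ that settles $D_i$ and reads $\dot\psi_i$. The probability that a promise in $\Phi_i$ is broken by a term $m<l$ is the same for $T_l$ as for $S_i$. The terms $m\ge l$ are handled by \eqref{eq:promise}, so
\[
\epsilon(T_l,\Phi_i\cup\{(\dot\psi_i,l)\})\le\epsilon(S_i,\Phi_i)+o(1).
\]
Pick $l$, larger than at all earlier steps, for which the left side is below $1/2$. Put $S_{i+1}=T_l$ and $\Phi_{i+1}=\Phi_i\cup\{(\dot\psi_i,l)\}$. Note that $S_{i+1}\le_lS_i$.

The fusion $S_\infty$ is $(N,\TT)$-generic, because a finite subset of $D_i\cap N$ is predense below $S_{i+1}$. By \eqref{eq:open}, $\epsilon(S_\infty,\Phi_i)\le1/2$ for every $i$. Lemma~\ref{lem:positive} now gives $q\le S_\infty$ none of whose branches breaks any promise in $\bigcup_i\Phi_i$. This $q$ is as required. Properness follows from the case $r=0$.
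\end{proof}

Combining Lemma~\ref{lem:preserve}, Theorem~\ref{thm:tools} and Corollary~\ref{cor:nullToDim}, we obtain:

\begin{cor}\label{cor:preserveDim}
A countable support iteration of $\TT$ does not change the Hausdorff dimension of any subset of $\cant$ from the ground model.
\end{cor}

\section{The Proof of Theorem \ref{thm:first}}\label{sec:first}

We now prove our main result.

\begin{thm}\label{thm:first}
If $\ZFC$ is consistent, then it is consistent with $(\star)$. More precisely, over a model of $\CH$, the countable support iteration of $\TT$ of length $\omega_2$ forces $(\star)$.
\end{thm}

\subsection{The roadmap towards a proof}
Call $Z\subset\cant\times\cant$ \emph{$(a,b)$-complex} if for every oracle $A$ there is $(x,y)\in Z$ with $\dim^A(x)>a$ and $\dim^A(y)>b$. Given a function $f$ in the final model, we proceed in three steps.
\begin{enumerate}
\item Using the point-to-set principle, find an $(a,b)$-complex part of the graph of $f$ whose range has dimension barely above $b$.
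\item Reflect this to an intermediate model. The next generic oracle then selects a subset $E$ of the domain which is large and has small image.
\item Use Corollary~\ref{cor:preserveDim} to see that $E$ stays large.
\end{enumerate}
The second step depends on the following proposition, which we prove in Section~\ref{sec:oneStep}.

\begin{prp}\label{prp:oneStep}
Let $a,b,\theta\in(0,1)$ be rational and let $d>b$. Suppose $Z$ is $(a,b)$-complex and a $d$-cover $W$ captures $\ran(Z)$. Then $\TT$ forces that some $Z'\subset Z$ satisfies
\[
\dim_H(\dom(Z'))\ge\theta a\quad\text{and}\quad\dim_H(\ran(Z'))\le d-(1-\theta)b.
\]
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Let $(\PP_\alpha)_{\alpha\le\omega_2}$ be the iteration, let $G$ be generic, and write $V_\alpha$ for the model $V[G\cap\PP_\alpha]$. We use the standard facts on countable support iterations of proper forcings of size continuum over a model of $\CH$ \cite{abraham,goldstern}. The forcing $\PP_{\omega_2}$ is proper and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, the model $V_\alpha$ satisfies $\CH$, and $V_{\omega_2}$ is an extension of it by a countable support iteration of $\TT$. No reals appear for the first time at a stage of uncountable cofinality.

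By Lemma~\ref{lem:reduction}, it suffices to verify $(\star')$ in $V_{\omega_2}$. Let $X,f,\theta,a,e$ be given, and put
\[
d_0=\inf\{\dim_H(f(X'))\mid X'\subset X,\ \dim_H(X')>a\}.
\]
If $d_0=0$, then one of these sets $X'$ serves as $E$. So assume $d_0>0$. As $\theta d_0<e$, there are rationals $0<b<d_0<d$ with $d-(1-\theta)b\le e$. Fix $X'\subset X$ with $\dim_H(X')>a$ and $\dim_H(f(X'))<d$. Let $Z$ be the graph of $f\rs X'$, and let $W$ be a $d$-cover capturing $f(X')$.

The set $Z$ is $(a,b)$-complex. To see this, fix an oracle $A$. By Theorem~\ref{thm:pts}, the image of $\{x\in X'\mid\dim^A(f(x))\le b\}$ has dimension at most $b<d_0$, so the set itself has dimension at most $a$. The set $\{x\in X'\mid\dim^A(x)\le a\}$ also has dimension at most $a$. Hence these two sets do not exhaust $X'$.

Next we reflect. Fix a name $\dot Z$ for $Z$. In $V$, choose for each $\beta<\omega_2$ a family of $\aleph_1$ many $\PP_\beta$-names that is forced to list the pairs of reals in $V_\beta$. For each such name, choose a maximal antichain deciding whether it belongs to $\dot Z$. By the chain condition and $\CH$ in $V_\beta$, there is $\gamma(\beta)<\omega_2$ such that these antichains lie in $\PP_{\gamma(\beta)}$, and such that every oracle in $V_\beta$ has a witness to complexity in $Z\cap V_{\gamma(\beta)}$. Take $\alpha<\omega_2$ of cofinality $\omega_1$, closed under $\gamma$, with $W\in V_\alpha$. Then $Z\cap V_\alpha$ can be read off from the antichains and $G\cap\PP_\alpha$. So it belongs to $V_\alpha$, and it is $(a,b)$-complex there.

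Apply Proposition~\ref{prp:oneStep} in $V_\alpha$ to obtain $Z'\subset Z\cap V_\alpha$ in $V_{\alpha+1}$, and let $E=\dom(Z')$. Then $E\subset X$ and $f(E)=\ran(Z')$. In $V_{\alpha+1}$ we have $\dim_H(E)\ge\theta a$ and $\dim_H(\ran(Z'))\le e$. By Corollary~\ref{cor:preserveDim}, both inequalities persist in $V_{\omega_2}$.
\end{proof}

\subsection{Proving Proposition \ref{prp:oneStep}}\label{sec:oneStep}
Put
\[
\kappa=(1-\theta)b\qquad\text{and}\qquad\rho_n=2^{-\lfloor\kappa n\rfloor}.
\]
Say that $h\in\Omega_n$ \emph{selects} $\tau\in2^n$ if $h(\tau)$ begins with $\lfloor\kappa n\rfloor$ zeroes. A uniformly random $h$ selects the strings of length $n$ independently, each with probability $\rho_n$. So an oracle that selects $\tau$ typically saves $\kappa n$ bits in describing $\tau$. A standard exponential moment estimate shows that distributions close to uniform behave similarly on most strings.

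\begin{lem}\label{lem:count}
Let $\pi$ be a probability distribution on $\Omega_n$ with $\pi(h)\le2^\ell/|\Omega_n|$ for all $h$. Let $\pi_\tau$ be the probability that $\tau$ is selected. Then for every $R\subset2^n$,
\begin{equation}\label{eq:count}
\tfrac12\rho_n|R|-\ell\le\sum_{\tau\in R}\pi_\tau\le2\rho_n|R|+\ell.
\end{equation}
Consequently:
\begin{enumerate}
\item\label{few} at most $4\ell/\rho_n$ strings have $\pi_\tau<\rho_n/4$;
\item\label{many} if $j\ge2$, at most $2^{1-j}\ell/\rho_n$ strings have $\pi_\tau\ge2^j\rho_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y(h)$ be the number of strings in $R$ that $h$ selects, so the sum in \eqref{eq:count} is $\mathbb E_\pi Y$. By Jensen's inequality,
\begin{align*}
2^{\mathbb E_\pi Y}&\le\mathbb E_\pi2^Y\le2^\ell(1+\rho_n)^{|R|}\le2^{\ell+2\rho_n|R|},\\
2^{-\mathbb E_\pi Y}&\le\mathbb E_\pi2^{-Y}\le2^\ell(1-\rho_n/2)^{|R|}\le2^{\ell-\rho_n|R|/2}.
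\end{align*}
This proves \eqref{eq:count}. For (\ref{few}) and (\ref{many}), let $R$ be the set of strings in question.
\end{proof}

The next lemma is the heart of the paper. It says that the oracle can be made to compress $y$ infinitely often while $x$ escapes a given cover, however $x$ and $y$ are related.

\begin{lem}[The planting lemma]\label{lem:plant}
Let $0<s<\theta a$, and suppose $T\in\TT$ reads a name $\dot C$ for an $s$-cover. There is an oracle $A$ with the following property. If $\dim^A(x)>a$ and $\dim^A(y)>b$, and $I\subset\omega$ is infinite, then there is $S\le T$ such that for every $g\in[S]$:
\begin{enumerate}
\item $g(n)$ selects $y\rs n$ for infinitely many $n\in I$;
\item $C_g$ does not capture $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nu=\nu_T$. For strings $\sigma$ and $\tau$, consider the relatively clopen sets
\[
H_\sigma=\{g\in[T]\mid\sigma\in C_g(|\sigma|)\},\qquad P_\tau=\{g\in[T]\mid g(|\tau|)\text{ selects }\tau\}.
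\]
Let $A$ compute $T$ and, for each $m$, a finite table for the map $g\mapsto C_g(m)$. Then $A$ computes the rationals $\nu(H_\sigma)$ and $\nu(H_\sigma\cap P_\tau)$ exactly.

Let $x,y,I$ be given. Abbreviate
\[
H_m=H_{x\rs m},\qquad P_n=P_{y\rs n},\qquad k_m=K^A(x\rs m),\qquad\delta=(\theta a-s)/2.
\]
For large $m$ and $n$ we have $k_m\ge am$, $K^A(y\rs n)\ge bn$ and $\Delta_T(n)\le n^2$. No implicit constant below depends on $m$ or $n$.

Since $\sum_{\sigma\in2^m}\nu(H_\sigma)\le2^{sm}$, Lemma~\ref{lem:K}(\ref{K2}) gives, for large $m$,
\begin{equation}\label{eq:hit}
\nu(H_m)\le2^{sm-k_m+O(\log m)}\le2^{-\delta m}.
\end{equation}
We first show that a bound of this kind survives the selection of $y\rs n$, uniformly in $n$.

\begin{claim}\label{claim:joint}
There is $m_0$ such that $\nu(H_m\cap P_n)\le4\rho_n2^{-\delta m}$ for all $m,n\ge m_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:joint}]
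Suppose $m$ and $n$ are large and the inequality fails. Then $\nu(H_m)\ge2^{-n-m}$, and $\nu(P_n\mid H_m)>4\rho_n$ by \eqref{eq:hit}. Let $j$ be the integer with
\[
2^j\rho_n\le\nu(P_n\mid H_m)<2^{j+1}\rho_n,
\]
so that $2\le j\le\kappa n$. By \eqref{eq:flat}, Lemma~\ref{lem:count} applies with $\ell=n^2+n+m$ to the distribution of $g(n)$ conditioned on $H_m$. Hence the set
\[
\{\tau\in2^n\mid\nu(P_\tau\cap H_m)\ge2^j\rho_n\nu(H_m)\}
\]
has at most $2\ell\,2^{\kappa n-j}$ elements. It contains $y\rs n$, and $A$ computes it from $x\rs m$, $n$ and $j$. By Lemma~\ref{lem:K}(\ref{K1}),
\[
bn\le K^A(y\rs n)\le k_m+\kappa n-j+O(\log(m+n)).
\]
As $b-\kappa=\theta b$, this says that
\[
\theta bn+j\le k_m+O(\log(m+n)).
\]
Since $k_m\le m+O(\log m)$, it follows that $n=O(m)$, so the error term is $O(\log m)$. Using $j\le(1-\theta)bn$, we get
\[
j=\theta j+(1-\theta)j\le(1-\theta)(\theta bn+j)\le(1-\theta)k_m+O(\log m).
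\]
Together with the first inequality in \eqref{eq:hit}, this gives
\[
\nu(H_m\cap P_n)\le2^{j+1}\rho_n\nu(H_m)\le\rho_n2^{sm-\theta k_m+O(\log m)}\le\rho_n2^{-2\delta m+O(\log m)}.
\]
For large $m$ this contradicts our assumption.
\end{proof}

Call $u\in T(n)$ \emph{poor} for $\tau\in2^n$ if the fraction of $h\in\suc_T(u)$ that select $\tau$ is less than $\rho_n/4$. Let $\beta(\tau)$ be the $\nu$-probability that $g\rs n$ is poor for $\tau$.

\begin{claim}\label{claim:poor}
$\beta(y\rs n)\to0$ as $n\to\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:poor}]
For large $n$, each node in $T(n)$ is poor for at most $4n^2/\rho_n$ strings, by Lemma~\ref{lem:count}(\ref{few}). So $\sum_{\tau\in2^n}\beta(\tau)\le4n^22^{\kappa n}$. As $A$ computes $\beta$, Lemma~\ref{lem:K}(\ref{K2}) gives $\beta(y\rs n)\le2^{(\kappa-b)n+O(\log n)}$.
\end{proof}

\noindent\emph{The construction.}
Increase $m_0$ so that \eqref{eq:hit} holds for $m\ge m_0$ and $\sum_{m\ge m_0}2^{-\delta m}\le1/4$. We choose scales $m_0\le n_0<n_1<\cdots$ in $I$ and trees $T=T_0\supset T_1\supset\cdots$. The tree $T_{i+1}$ arises from $T_i$ by \emph{planting $y$ at $n_i$}: at each node of length $n_i$ that is not poor for $y\rs n_i$, we delete the successors that do not select $y\rs n_i$, together with everything above them. Write $\nu_i=\nu_{T_i}$, and let
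\[
O_i=\bigcup_{m\ge m_0}H_m\ \cup\ \bigcup_{r<i}([T]\setminus P_{n_r}).
\]
This is the relatively open set of branches that we must avoid after $i$ stages. We have $\nu_0(O_0)\le1/4$.

Suppose $T_i$ is given, along with a constant $c_i$ such that $\nu_i\le c_i\nu$. Beyond the scales used so far, the nodes of $T_i$ have the same successors as in $T$. So whichever $n_i$ we choose, the density of $\nu_{i+1}$ with respect to $\nu_i$ will be at most $1+4\rho_{n_i}^{-1}\mathbf 1_{P_{n_i}}$. This provides $c_{i+1}$. By \eqref{eq:hit} and Claim~\ref{claim:joint}, it also shows that
\begin{equation}\label{eq:tail}
\nu_{i+1}(H_m)\le17c_i2^{-\delta m}\quad\text{for all }m\ge m_0.
\end{equation}
This bound does not depend on $n_i$, so we may make our choices in the following order.
\begin{enumerate}[label=(\roman*)]
\item Choose $M\ge m_0$ with $17c_i\sum_{m>M}2^{-\delta m}\le2^{-i-3}$.
\item Using Claim~\ref{claim:poor}, choose $n_i\in I$ beyond $m_0$ and all earlier scales, such that $c_i\beta(y\rs n_i)\le2^{-i-3}$ and the sets $H_m$ with $m\le M$ depend only on $g\rs n_i$.
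\end{enumerate}

\noindent\emph{The verification.}
The set $O_{i+1}$ is the union of three parts. The first consists of the sets $H_m$ with $m_0\le m\le M$ and the sets $[T]\setminus P_{n_r}$ with $r<i$. It lies in $O_i$ and depends only on $g\rs n_i$, so $\nu_{i+1}$ and $\nu_i$ give it the same measure. The second is $\bigcup_{m>M}H_m$, which has $\nu_{i+1}$-measure at most $2^{-i-3}$ by \eqref{eq:tail}. The third is $[T]\setminus P_{n_i}$. A branch of $T_{i+1}$ in this set passes through a node that is poor for $y\rs n_i$, so this part also has $\nu_{i+1}$-measure at most $2^{-i-3}$. Therefore
\[
\nu_{i+1}(O_{i+1})\le\nu_i(O_i)+2^{-i-2},
\]
and $\nu_i(O_i)\le3/4$ for all $i$.

The tree $T_\infty=\bigcap_iT_i$ has deficiency at most $\Delta_T(n)+n+2$, so it is a condition. As the sets $O_i$ increase, \eqref{eq:open} gives $\nu_{T_\infty}(\bigcup_iO_i)\le3/4$. By Lemma~\ref{lem:positive}, there is $S\le T_\infty$ with no branch in $\bigcup_iO_i$. Every branch of $S$ lies in all $P_{n_i}$ and in no $H_m$ with $m\ge m_0$, as required.
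\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:oneStep}]
For $g\in\prod_n\Omega_n$, let $W_g(n)$ be the set of strings in $W(n)$ that $g(n)$ selects. With $g$ the generic branch, define
\[
Z'=\{(x,y)\in Z\mid y\rs n\in W_g(n)\text{ for infinitely many }n\}.
\]

For the upper bound, let $T$ be any condition. By \eqref{eq:flat} and \eqref{eq:count}, and since $d>\kappa$, the $\nu_T$-expectation of $|W_g(n)|$ is at most $2\rho_n2^{dn}+n^2\le5\cdot2^{(d-\kappa)n}$ for large $n$. By Markov's inequality and the Borel--Cantelli lemma, $\nu_T$-almost every $g$ satisfies $|W_g(n)|\le n^22^{(d-\kappa)n}$ for all large $n$. By Lemma~\ref{lem:positive}, the conditions forcing this are dense. So $\dim_H(\ran(Z'))\le d-\kappa$ by Lemma~\ref{lem:covers}.

For the lower bound, suppose some condition forces $\dim_H(\dom(Z'))<s$, where $s<\theta a$. By Lemmas~\ref{lem:covers} and~\ref{lem:settle}, some stronger condition $T$ reads a name $\dot C$ for an $s$-cover and forces that $\dot C$ captures $\dom(Z')$. Let $A$ be the oracle from Lemma~\ref{lem:plant}. Since $Z$ is $(a,b)$-complex, there is $(x,y)\in Z$ with $\dim^A(x)>a$ and $\dim^A(y)>b$. The set $I=\{n\mid y\rs n\in W(n)\}$ is infinite. The lemma now gives $S\le T$ forcing that $(x,y)\in Z'$ and that $\dot C$ does not capture $x$. This is a contradiction.
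\end{proof}

\section{The Proof of Theorem \ref{thm:second}}\label{sec:second}

We turn to the constructible universe, where isomorphisms exist and can be made simple.

\begin{thm}[$\VL$]\label{thm:second}
If $0<s,t<k$, then there is an isomorphism from $(\rr^k,\hh^s)$ to $(\rr^k,\hh^t)$ whose graph is co-analytic.
\end{thm}

\subsection{The roadmap towards a proof}
Put $s_0=s$, $s_1=t$ and $\mu_i=\hh^{s_i}$. We assemble the isomorphism from $\aleph_1$ Borel maps between sets of finite measure, going back and forth. Each stage is described by a real $w$, and the following theorem makes the set of these reals co-analytic.

\begin{thm}[{\cite[Thm.\ 1.3]{vid}}, $\VL$]\label{thm:vid}
Let $B$ be an uncountable Borel subset of a Polish space. Let $F\subset(\cant)^{\le\omega}\times B\times\cant$ be co-analytic, and suppose every section $F(\eta,p)$ is cofinal in the Turing degrees. Then there are an enumeration $B=\{p_\alpha\mid\alpha<\omega_1\}$, a co-analytic set $\{w_\alpha\mid\alpha<\omega_1\}$, and enumerations $\eta_\alpha\in(\cant)^{\le\omega}$ of $\{w_\beta\mid\beta<\alpha\}$, such that $w_\alpha\in F(\eta_\alpha,p_\alpha)$ for all $\alpha$.
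\end{thm}

To pass from the set of stages to the graph, we arrange that every pair $(x,f(x))$ reveals the stage at which it was added. As in \cite{richter}, we fold $w$ into a sparse set of binary digits. We do so by a translation, which leaves both measures unchanged.

\subsection{Folding a real into a map}
Let $m_j=2^{2^j}$. Let $Q$ be the compact set of points in $[0,1]^k$ whose first coordinate has a binary expansion with digit $0$ at all places $m_j$ and $m_j+1$. These places have density zero, so $\dim_H(Q)=k$. For $w\in\cant$ put
\[
r_w=\Big(\sum_jw(j)2^{-m_j},0,\dots,0\Big),\qquad R=\{r_w\mid w\in\cant\}.
\]
The set $R$ has upper box dimension $0$. Reading the digits at the places $m_j$ gives a Borel map $\dec\colon\rr^k\to\cant$ with $\dec(x+r_w)=w$ for all $x\in Q$.

A \emph{piece} is a pair $(i,e)$, where $i\in\{0,1\}$ and $e$ is a Borel injection from a Borel set $D\subset\rr^k$ into $Q$, such that $\mu_{1-i}(e(D'))=\mu_i(D')<\infty$ for all Borel $D'\subset D$. The next lemma lets us choose a piece before we know which real will be folded into it.

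\begin{lem}\label{lem:room}
Suppose $D\subset\rr^k$ is Borel with $\mu_i(D)<\infty$, and $U\subset\rr^k$ has $\dim_H(U)<k$. There is a piece $(i,e)$ with $\dom(e)=D$ and $(\ran(e)+R)\cap U=\emptyset$.
\end{lem}

\begin{proof}
The set $U-R$ is a Lipschitz image of $U\times R$. By \ref{H3}, it lies in a Borel set of dimension less than $k$. Removing that set from $Q$ leaves a Borel set of dimension $k$. By \ref{H2}, this contains a compact set $K$ with $\mu_i(D)<\mu_{1-i}(K)<\infty$. Form the disjoint union of $(D,\mu_i)$ with an interval of Lebesgue measure $\mu_{1-i}(K)-\mu_i(D)$. The isomorphism theorem for atomless finite Borel measures \cite[17.41]{kechris} gives a measure-preserving Borel isomorphism of this union with $(K,\mu_{1-i})$. Let $e$ be its restriction to $D$.
\end{proof}

We code a piece $(i,e)$ by a real consisting of the bit $i$ followed by a Borel code for the graph of $e$. All pointclasses below are boldface.

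\begin{lem}\label{lem:codes}
The set of codes of pieces is $\Delta^1_2$.
\end{lem}

\begin{proof}
It is $\Pi^1_1$ to say that $c$ is a Borel code for the graph of a partial injection $e$ into $Q$. For such $c$, each of $x$ and $e(x)$ is hyperarithmetic in the other together with $c$. By Kleene's theorem on restricted quantification \cite[4D.3]{moschovakis}, membership in $\dom(e)$, and in $e(I)$ for a dyadic cube $I$, is therefore both $\Sigma^1_1$ and $\Pi^1_1$, uniformly in $c$ and $I$.

For a set $Y$ presented in this way and a rational $q$, the statement $\mu_i(Y)\le q$ is $\Sigma^1_2$, as it asserts the existence of a sequence of open covers. Its negation is $\Sigma^1_2$ too. Indeed, by \ref{H2} it asserts the existence of a compact $K\subset Y$ with $\mu_i(K)>q$, and $\mu_i(K)$ is a Borel function of $K$. Finally, $(i,e)$ is a piece exactly when $\mu_i(\dom(e))<\infty$ and $\mu_i(I\cap\dom(e))=\mu_{1-i}(e(I))$ for every half-open dyadic cube $I$.
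\end{proof}

Suppose $w=c\oplus u$, where $c$ codes a piece $(i,e)$. Put
\[
X^i_w=\dom(e),\qquad X_w^{1-i}=\ran(e)+r_w.
\]
Let $f_w\colon X_w^0\to X_w^1$ be the map $x\mapsto e(x)+r_w$ if $i=0$, and the inverse of that map if $i=1$. This is a Borel isomorphism. By Borel regularity, $\mu_1(f_w(E))=\mu_0(E)$ for every $E\subset X^0_w$.

\subsection{The construction}
Let $B$ be the Borel set of all $p=(i,(U_{j,n})_{j,n<\omega})$, where $i\in\{0,1\}$, each $U_{j,n}$ is a rational open ball of diameter at most $2^{-j}$, and $\sup_j\sum_n\diam(U_{j,n})^{s_i}<\infty$. We call $i$ the \emph{side} of $p$, and put $Y_p=\bigcap_j\bigcup_nU_{j,n}$. Then $\mu_i(Y_p)<\infty$, and every set of finite $\mu_i$-measure lies in $Y_p$ for some $p$ of side $i$.

Call $\eta\in(\cant)^{\le\omega}$ \emph{legal} if each of its entries has the form $c\oplus u$ with $c$ the code of a piece. In that case let $X^i_\eta$ be the union of the sets $X^i_w$ over the entries $w$ of $\eta$. For $p\in B$ of side $i$, say that $c$ \emph{answers} $(\eta,p)$ if either $\eta$ is not legal, or $\eta$ is legal and $c$ codes a piece $(i,e)$ with
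\[
\dom(e)=Y_p\setminus X^i_\eta\qquad\text{and}\qquad(\ran(e)+R)\cap X^{1-i}_\eta=\emptyset.
\]
If $\eta$ is legal then $\dim_H(X_\eta^{1-i})\le s_{1-i}<k$. So every pair $(\eta,p)$ has an answer, by Lemma~\ref{lem:room}.

By Lemma~\ref{lem:codes} and its proof, answering is a $\Sigma^1_2$ relation. Hence there is a co-analytic relation $F_0$ such that $c$ answers $(\eta,p)$ if and only if $F_0(\eta,p,c,v)$ holds for some $v\in\cant$. Define
\[
F=\{(\eta,p,c\oplus(v\oplus z))\mid F_0(\eta,p,c,v)\text{ and }z\in\cant\}.
\]
This set is co-analytic. Its sections are non-empty, and they are cofinal in the Turing degrees because $z$ is arbitrary. Let $\mathcal W=\{w_\alpha\mid\alpha<\omega_1\}$ be the co-analytic set given by Theorem~\ref{thm:vid}. By induction, every $\eta_\alpha$ is legal. We put
\[
f=\bigcup_{\alpha<\omega_1}f_{w_\alpha}.
\]

\subsection{The verification}
Fix $i\in\{0,1\}$. By the definition of an answer, the sets $X^i_{w_\alpha}$ are pairwise disjoint. If $p_\alpha$ has side $i$, then $Y_{p_\alpha}\subset\bigcup_{\beta\le\alpha}X^i_{w_\beta}$. So every set of finite $\mu_i$-measure, and in particular every singleton, is covered by countably many of the sets $X^i_{w_\alpha}$. Hence $f$ is a bijection of $\rr^k$.

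Let $E\subset\rr^k$ be arbitrary. If $E$ meets only countably many of the Borel sets $X^0_{w_\alpha}$, then
\[
\mu_0(E)=\sum_\alpha\mu_0(E\cap X^0_{w_\alpha})=\sum_\alpha\mu_1(f(E)\cap X^1_{w_\alpha})=\mu_1(f(E)).
\]
Otherwise $f(E)$ meets uncountably many of the sets $X^1_{w_\alpha}$, and $\mu_0(E)=\mu_1(f(E))=\infty$. Thus $f$ preserves the outer measure of every set. It therefore preserves Carath\'eodory measurability in both directions, and is an isomorphism.

Finally, if $f_w(x)=y$, then one of $x$ and $y$ lies in $Q+r_w$. So $f(x)=y$ holds if and only if
\[
w\in\mathcal W\text{ and }f_w(x)=y\qquad\text{for some }w\in\{\dec(x),\dec(y)\}.
\]
Since $\dec$ is Borel, $\mathcal W$ is co-analytic, and the relation $f_w(x)=y$ is $\Pi^1_1$ uniformly in $w\in\mathcal W$, the graph of $f$ is co-analytic. This proves Theorem~\ref{thm:second}.\qed

\end{document}
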